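\documentclass[11pt]{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[a4paper, total={6.5in, 8.5in}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Configuration curves of planar linkages have odd genus or genus zero:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\maketitle

\begin{abstract}
Deleting an edge from a minimally rigid graph gives a planar linkage with one degree of freedom. Schicho, Tewari and Warren used tropical geometry to show that, for generic edge lengths, each component of its configuration curve has odd genus, unless the graph consists of two rigid pieces hinged at a vertex, in which case the genus is zero. We give a short proof from the Geiringer--Laman and Riemann--Roch theorems. Reflection of the plane forces three Riemann--Roch spaces to have even dimension, and $1-g$ is a signed sum of these dimensions.
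\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph whose edges are labelled with complex numbers, algebraically independent over $\Q$. A \textit{realisation} of $G$ places the vertices in $\C^2$ so that the squared length of each edge equals its label. When the realisations, taken up to rotation and translation, form a curve, $G$ is a \textit{one degree of freedom} (1-dof) graph, and the curve is its \textit{generic configuration curve}. Lubbes, Makhul, Schicho and Warren \cite{LMSW} counted the irreducible components of this curve and showed that they share one genus. Schicho, Tewari and Warren gave an algorithm for that genus \cite{STWalg}, and then proved that it is odd or zero \cite{STW}.

The idea that the parity comes from reflection is due to \cite{STW}. The obstacle is that reflection need not preserve a component: if $G$ contains a triangle, it reverses the triangle's orientation. In \cite{STW}, which contains the only earlier proof we know, the component is therefore replaced by a special curve on which every rigid subgraph is collinear, and the Riemann--Hurwitz formula is applied to that curve. Showing that the special curve is irreducible and has the right genus takes most of the work. It uses the irreducibility theorem of \cite{LMSW}, transversality and smoothness of tropical intersections, and the comparison of algebraic and tropical genus from \cite{STWalg,Jell}.

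Our proof needs no special curve and none of these results. Reflection may move a component, but it always acts on the field $F$ of rational functions in the vertex coordinates. This is a function field of one variable over the subfield $K$ of functions algebraic in the edge lengths, and its genus is the one we want. The proof has two steps.
\begin{itemize}
\item By shrinking a rigid subgraph to a point, we show that certain products of squared edge lengths cannot be written as an element of $K$ times its mirror image.
\item Each such product gives a Riemann--Roch space of even dimension. Comparing three of these spaces shows that the genus is odd.
\end{itemize}
The even dimension in the second step is a classical phenomenon. It is the quadratic case of the Brauer obstruction for an invariant divisor class; see \cite{Lichtenbaum,Creutz}, and \cite{GH} for real curves. We include its proof, which is one determinant. The new ingredients are the first step and the application to linkages. They give the main theorem of \cite{STW} in full.

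\begin{theorem}\label{thm:main}
Let $C$ be an irreducible component of the generic configuration curve of a 1-dof graph $G$. If $G$ is the union of two minimally rigid subgraphs with exactly one common vertex, then $g(C)=0$. Otherwise $g(C)$ is odd.
\end{theorem}

\section{Preliminaries}

\subsection{Standard definitions}

Let $V=\{1,\dots,n\}$, with $e_0=\{1,2\}$ an edge. As in \cite{STW}, we remove rotations, translations and scaling by pinning the vertices $1$ and $2$ at $(0,0)$ and $(1,0)$. We use the usual coordinates $u_j=x_j+iy_j$ and $v_j=x_j-iy_j$ for vertex $j$, so that $u_1=v_1=0$ and $u_2=v_2=1$. For an edge $e=\{j,l\}$ with $j<l$, put
\[ u_e=u_l-u_j,\qquad v_e=v_l-v_j,\qquad \lambda_e=u_ev_e. \]
Thus $\lambda_e$ is the squared length of $e$. The tuple $\underline{\lambda}=(\lambda_e)_{e\neq e_0}$ is the \textit{edge map} $\C^{2n-4}\to\C^{|E|-1}$, and $G$ is \textit{dominant} if these polynomials are algebraically independent. A dominant graph is \textit{minimally rigid} if $|E|=2n-3$, so that the generic fiber of the edge map is finite. It is a \textit{1-dof graph} if $|E|=2n-4$, and the generic fiber is then the generic configuration curve.

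Write $E[S]$ for the set of edges with both ends in $S\subseteq V$. The only result we need from rigidity theory is the theorem of Pollaczek-Geiringer \cite{Geiringer} and Laman \cite{Laman}:
\begin{equation}\label{eq:laman}
\text{a graph is dominant if and only if } |E[S]|\le 2|S|-3 \text{ whenever } |S|\ge 2.
\end{equation}
It is usually stated without pinning. This makes no difference, since pinning only divides all squared lengths by one of them. From now on $G$ is a 1-dof graph.

\subsection{Bodies}

Call $S\subseteq V$ \textit{tight} if $|E[S]|=2|S|-3$. By \eqref{eq:laman}, the tight sets are the vertex sets of the minimally rigid subgraphs. A \textit{body} is a maximal tight set. For a body $B$, let $G/B$ be obtained by deleting $E[B]$ and merging $B$ into a single vertex, keeping all other edges. The following counts are of a standard kind; compare \cite{LS,LMSW}.

\begin{lemma}\label{lem:bodies}
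\begin{enumerate}
\item[(a)] Each edge lies in exactly one body.
\item[(b)] Either $G$ has at least three bodies, or it is the union of two minimally rigid subgraphs with exactly one common vertex.
\item[(c)] For each body $B$, the graph $G/B$ is simple and dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An edge is a tight set. If tight sets $S$ and $T$ share at least two vertices, then
$|E[S\cup T]|\ge |E[S]|+|E[T]|-|E[S\cap T]|\ge 2|S\cup T|-3$, so $S\cup T$ is tight.

(b) No vertex is isolated, since $n-1$ vertices span at most $2n-5$ edges. So the bodies cover $V$, and as $V$ is not tight there are at least two. If $B_1,B_2$ are the only ones, then $2n-4=(2|B_1|-3)+(2|B_2|-3)$ by (a), which gives $|B_1\cap B_2|=1$.

(c) Let $S$ be a set of at least two vertices of $G/B$. If it avoids the merged vertex, it satisfies the bound in \eqref{eq:laman}. Otherwise its preimage in $V$ has $|S|+|B|-1$ elements and strictly contains $B$, so is not tight. The number of edges spanned by $S$ is then at most
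\[ 2(|S|+|B|-1)-4-(2|B|-3)=2|S|-3. \]
The case $|S|=2$ excludes multiple edges, and \eqref{eq:laman} gives dominance.
\end{proof}

\subsection{The function field}

Let $\Qbar\subset\C$ be the field of algebraic numbers, and define
\[ F:=\Qbar(u_3,v_3,\dots,u_n,v_n),\qquad K:=\{h\in F : h \text{ is algebraic over } \Qbar(\underline{\lambda})\}. \]
These fields have transcendence degrees $2n-4$ and $2n-5$ over $\Qbar$. Hence $F/K$ is a function field of one variable with field of constants $K$. Let $g$ be its genus.

\begin{lemma}\label{lem:genus}
Every irreducible component $C$ of the generic configuration curve has genus $g$.
\end{lemma}

\begin{proof}
The restrictions of the $u_j,v_j$ to $C$ generate over $\Qbar$ a field which contains the $2n-5$ generic edge labels and a nonconstant function. These restrictions are therefore algebraically independent over $\Qbar$, and we get an embedding $F\to\C(C)$. It sends $K$ into $\C$, and its image generates $\C(C)$ over $\C$. So $\C(C)$ arises from $F/K$ by extension of the field of constants, which preserves the genus in characteristic zero \cite[Chapter V]{Chevalley}.
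\end{proof}

Reflection in the $x$-axis is the involution $\sigma$ of $F$ which fixes $\Qbar$ and swaps $u_j$ with $v_j$ for all $j$. It fixes each $\lambda_e$, so $\sigma(K)=K$, although it need not fix $K$ pointwise. We put $N(h):=h\,\sigma(h)$, and note that $N(u_e)=\lambda_e$. By a \textit{norm} we always mean an element $N(h)$ with $h\in K^*$.

\section{Shrinking a body to a point}

The aim of this section is the following result.

\begin{prop}\label{prop:norm}
Suppose that the edges $e_0$, $a$, $b$ lie in three different bodies, and let $\alpha,\beta$ be integers. If $\lambda_a^{\alpha}\lambda_b^{\beta}$ is a norm, then $\alpha$ and $\beta$ are even.
\end{prop}

Let $B$ be the body containing $a$. It contains at most one pinned vertex, so we can choose $p\in B$ such that no vertex of $B\setminus\{p\}$ is pinned. For $j\in B\setminus\{p\}$, replace the variables $u_j,v_j$ by
\[ s_j:=u_j-u_p,\qquad t_j:=v_j-v_p. \]
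Give the $s_j$ and $t_j$ degree one, and the remaining variables degree zero. For a nonzero polynomial $h$, let $\ini(h)$ be its nonzero homogeneous part of lowest degree, and let $\nu(h)$ be that degree. Both extend to $F^*$, by $\ini(h_1/h_2)=\ini(h_1)/\ini(h_2)$ and $\nu(h_1/h_2)=\nu(h_1)-\nu(h_2)$. Since $\sigma$ preserves the grading, $\nu(\sigma(h))=\nu(h)$.

The initial forms $\mu_e:=\ini(\lambda_e)$, for $e\ne e_0$, are of two kinds.
\begin{itemize}
\item If $e=\{j,l\}\in E[B]$, then $\mu_e=\lambda_e=(s_l-s_j)(t_l-t_j)$, where $s_p=t_p=0$. Here $\nu(\lambda_e)=2$.
\item If $e\notin E[B]$, then setting all $s_j$ and $t_j$ to zero turns $\lambda_e$ into the squared length of $e$ in $G/B$. This is nonzero, so it equals $\mu_e$. Here $\nu(\lambda_e)=0$.
\end{itemize}
The first family is algebraically independent because $G$ is dominant, and the second because $G/B$ is dominant (Lemma~\ref{lem:bodies}(c)). They involve disjoint sets of variables, so the whole tuple $\underline{\mu}=(\mu_e)_{e\neq e_0}$ is algebraically independent. In geometric terms, once $B$ is infinitely small it can spin without changing any length. The next lemma exploits this.

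\begin{lemma}\label{lem:evenorder}
For every $h\in K^*$, the integer $\nu(h)$ is even.
\end{lemma}

\begin{proof}
Take a nonzero polynomial $P$ over $\Qbar$ with $P(\underline{\lambda},h)=0$. Let $Q\ne0$ be the sum of those terms of $P$ whose values at $(\underline{\lambda},h)$ have the smallest $\nu$. Clearing denominators and comparing parts of lowest degree gives $Q(\underline{\mu},\ini(h))=0$. Since $\underline{\mu}$ is algebraically independent, $Q(\underline{\mu},Y)$ is a nonzero polynomial in $Y$. Let $d$ be the number of its roots in $F$.

For $\theta\in\Qbar^*$, let $\rho_\theta$ be the automorphism of $F$ over $\Qbar$ given by $s_j\mapsto\theta s_j$ and $t_j\mapsto\theta^{-1}t_j$, with the remaining variables fixed. It fixes every $\mu_e$, so it permutes the $d$ roots. Choose $\theta$ with $\theta^{d!}=-1$. Then $\rho_{-1}=(\rho_\theta)^{d!}$ fixes every root, and in particular $\ini(h)$. But $\rho_{-1}$ multiplies $\ini(h)$ by $(-1)^{\nu(h)}$.
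\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
If $\lambda_a^{\alpha}\lambda_b^{\beta}=h\,\sigma(h)$ with $h\in K^*$, then applying $\nu$ gives $2\alpha=2\nu(h)$. So $\alpha$ is even by Lemma~\ref{lem:evenorder}. Exchanging the roles of $a$ and $b$ shows that $\beta$ is even.
\end{proof}

\section{Applying the Riemann--Roch Theorem}

For a divisor $D$ of $F/K$, let $L(D):=\{h\in F^*:\dv(h)+D\ge0\}\cup\{0\}$, and let $\ell(D)$ be its dimension over $K$. We use the Riemann--Roch theorem in the form \cite[Theorem~1.5.17]{Stichtenoth}
\begin{equation}\label{eq:RR}
\ell(D)=\deg D+1-g\qquad\text{whenever }\deg D\ge 2g-1.
\end{equation}
Since $\sigma(K)=K$, the involution $\sigma$ permutes the places of $F/K$. It therefore acts on divisors, preserves effectivity, and satisfies $\dv(\sigma(h))=\sigma(\dv(h))$.

\begin{lemma}\label{lem:evendim}
Let $f\in F^*$ be such that $c:=N(f)$ lies in $K$ but is not a norm. If $D$ is a divisor with $\sigma(D)=D+\dv(f)$, then $\ell(D)$ is even.
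\end{lemma}

\begin{proof}
Put $J(h):=f\,\sigma(h)$. For $h\neq 0$ we have $\dv(J(h))+D=\sigma(\dv(h)+D)$, so $J$ maps $L(D)$ to itself, and $J(J(h))=ch$. In coordinates with respect to a $K$-basis of $L(D)$, the map $J$ has the form $z\mapsto M\sigma(z)$ for a matrix $M$ over $K$. Hence $M\sigma(M)=cI$, and taking determinants gives $N(\det M)=c^{\ell(D)}$. Also $N(c)=c^2$. If $\ell(D)=2k+1$, then $c=N(c^{-k}\det M)$ is a norm, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $G$ be the union of two minimally rigid subgraphs with exactly one common vertex. Each has finitely many realisations up to rotation and translation. The configuration curve is thus a finite union of orbits of the group $\C^*$, which rotates the subgraph not containing $e_0$ about the common vertex. Each component is therefore rational.

Otherwise Lemma~\ref{lem:bodies} provides edges $a,b$ such that $e_0,a,b$ lie in three different bodies. Set $m:=2g+1$ and
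\[ f_1:=u_a^m,\qquad f_2:=u_b^m,\qquad f_3:=f_1f_2. \]
The elements $N(f_1),N(f_2),N(f_3)$ are $\lambda_a^m$, $\lambda_b^m$, $\lambda_a^m\lambda_b^m$. They lie in $K$, and none is a norm by Proposition~\ref{prop:norm}. In particular $u_a,u_b\notin K$, so the pole divisors $D_1$ of $f_1$ and $D_2$ of $f_2$ have degree at least $m$.

For $j=1,2$, the divisor $\sigma(D_j)$ is the pole divisor of $\sigma(f_j)=N(f_j)/f_j$, which is the zero divisor of $f_j$. So $\sigma(D_j)=D_j+\dv(f_j)$. Adding the two equations gives the same for $f_3$ and $D_3:=D_1+D_2$. By Lemma~\ref{lem:evendim}, all three $\ell(D_j)$ are even, while \eqref{eq:RR} gives
\[ \ell(D_1)+\ell(D_2)-\ell(D_1+D_2)=1-g. \]
Hence $g$ is odd, and $g(C)=g$ by Lemma~\ref{lem:genus}.
\end{proof}

\section{Further remarks}

The proof shows why two bodies are exceptional. A single edge $a$ outside the body of $e_0$ only gives $\deg D_1\equiv g-1 \pmod 2$. For the path with edges $\{1,2\}$ and $\{1,3\}$, for example, $K=\Qbar(u_3v_3)$, the genus is zero, and $u_3$ has degree one. A third body gives the same congruence for $D_2$ and for $D_1+D_2$, and then all three degrees must be even. As a by-product, when $G$ has at least three bodies, the function $u_a$, which records the angle between $a$ and $e_0$, has even degree on every component.

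The argument detects only parity. It does not address the questions in \cite{STW} of which odd numbers occur as genera, and of which graphs have genus one.

\end{document}
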